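# UNIVERSAL EXTRA DIMENSIONS AND THE MASS OF THE RADION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limits on Universal Extra Dimensions are usually derived on the assumption that the radion is heavy. We show that it cannot be heavy if the bulk contains only the Standard Model and gravity. For any ghost-free boundary Lagrangians that respect Kaluza-Klein parity, its one-loop mass is at most $0.102\ {\rm meV}\,(R^{-1}/{\rm TeV})^2$. Bulk fermion masses raise this ceiling by at most a factor of four. In the minimal model (MUED) we also compute the coupling of the radion to nucleons, including a large contribution from the Higgs mass. A recast of torsion-balance data then gives $R^{-1}\gtrsim10$ TeV for every cutoff $\Lambda R\le50$, compared with 1.9 TeV from the LHC. Outside one tuned strip, non-minimal models require $R^{-1}>8$ TeV, or 4 TeV with bulk masses. No cosmological assumption is made. The limits are evaded by adding a bulk scalar with a parity-odd background.

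## 1. Introduction

In models with Universal Extra Dimensions (UED) [1], all Standard Model (SM) fields propagate on a flat interval of length $L=\pi R$. Reflection about the midpoint, Kaluza-Klein (KK) parity, makes the lightest KK particle (LKP) a dark matter candidate. The minimal model, MUED, has no boundary terms at the cutoff $\Lambda$ [2].

After the 8 TeV LHC run, Servant [3] concluded that MUED was experimentally viable, with a thermal LKP near 1.4 TeV [4]. Run 2 has since pushed the limit to $R^{-1}>1.7$–$1.86$ TeV, which excludes that region for a standard cosmology [5,6]. Ghosh, Roy and Sahu [7] have recently shown that low-temperature reheating reopens the model with no new fields. They study values of $R^{-1}$ up to 10 TeV.

These analyses leave out the radion, the scalar that describes fluctuations of $L$. Its natural mass is of order $1/(R^2M_P)$ [8]. Ref. [3] noted that the UED literature tacitly assumes it to be much heavier, and left open whether the dynamics of the compactification can make it so.

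The closest earlier work is by Chacko and Perazzi [9], building on Refs. [10,11]. They stabilized the radius with the SM Casimir energy and obtained $R^{-1}\gtrsim5$ TeV from tests of Newton's law. They neglected boundary kinetic terms, kept only the gluonic coupling of the radion, and cautioned that the result depends on what else enters the potential. The caution is relevant, because boundary terms change the Casimir energy and can themselves stabilize the radius [11]. The joint Higgs–radion potential was studied in Ref. [12].

Here we remove this model dependence by proving an upper bound on the radion mass. We also show that the Higgs sector roughly triples the radion force in MUED at the scales of interest. Sections 2–4 treat MUED. Section 5 proves the general bound and identifies what must be added to escape it.

## 2. Basic properties of the radion in UED

We take the bulk to contain the SM and 5D Einstein gravity, with vacuum energy $\rho_5$ and boundary tension $T$. Boundary curvature terms are assumed small compared with $M_P^2$, where $M_P=2.435\times10^{18}$ GeV. We work at $R^{-1}\gg v=246$ GeV and write $x=R^{-1}/{\rm TeV}$.

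KK parity prevents $\rho_5$ and $T$ from warping the space. For a warp factor $e^{2A(y)}$, parity gives $A'(L/2)=0$, while $\rho_5$ cancels from the Einstein equation for $A''$. The remaining sources are of order $R^{-5}$, so $A$ varies only by ${\cal O}(1/R^2M_P^2)$.

Reducing on $ds^2=(L_0/L)\,g_{\mu\nu}dx^\mu dx^\nu+L^2d\theta^2$, with $0\le\theta\le1$, gives the canonical radion and its potential:

$$
\phi=\sqrt{\tfrac32}\,M_P\ln\frac{L}{L_0},\qquad V=\frac{L_0^2}{L^2}\,U(L),\qquad U=\rho_5L+2T+E(L). \tag{1}
$$

Here $E$ is the classical and Casimir energy of the fields per unit three-volume. The observed cosmological constant is negligible, so $U=U'=0$ in the vacuum. These two conditions fix $\rho_5$ and $T$ and leave

$$
m_r^2=\frac{2L^2E''(L)}{3M_P^2}. \tag{2}
$$

A massless bulk degree of freedom contributes $-3\zeta(5)/(128\pi^2L^4)$ to $E$ if it is bosonic, and the opposite if it is fermionic [11]. We therefore define an effective number of states ${\cal N}$ by

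$$
E''={\cal N}\,\frac{15\,\zeta(5)}{32\pi^2L^6}. \tag{3}
$$

The mass and range of the radion are then

$$
m_r=\sqrt{\frac{5\zeta(5){\cal N}}{16\pi^6}}\;\frac{1}{R^2M_P}=0.0876\ {\rm meV}\,\sqrt{\frac{\cal N}{135}}\;x^2,\qquad
\lambda=\frac{2.25\ {\rm mm}}{x^2}\sqrt{\frac{135}{\cal N}}. \tag{4}
$$

MUED has 45 bulk Dirac fermions, which give 180 states. It also has 36 gauge, 4 Higgs and 5 graviton states. At one loop ${\cal N}=180-45=135$, as in Ref. [9].

The cutoff enters at two loops, through the radiatively generated boundary terms. These shift the KK masses to $m_n=n(1+\delta_i)/R$, with $\delta_i=a_i\ln(\Lambda^2R^2)/16\pi^2$. The coefficients [2] are as follows, with gauge couplings taken at 10 TeV ($g_3^2=0.91$, $g^2=0.394$, $g'^2=0.135$).

| Field | States $n_i$ | $a_i$ |
|---|---|---|
| quark doublets | 72 | $3g_3^2+\frac{27}{16}g^2+\frac1{16}g'^2=3.40$ |
| up singlets | 36 | $3g_3^2+g'^2=2.87$ |
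| down singlets | 36 | $3g_3^2+\frac14g'^2=2.76$ |
| lepton doublets | 24 | $\frac{27}{16}g^2+\frac9{16}g'^2=0.74$ |
| lepton singlets | 12 | $\frac94g'^2=0.30$ |
| gluons | 24 | $\frac{23}4g_3^2=5.23$ |
| $W$ bosons | 9 | $\frac{15}4g^2=1.48$ |

The shifts of the other 12 bosonic states are negligible. We omit the top Yukawa terms, which would lower ${\cal N}$.

Each shifted tower is that of an interval of length $L+2r_i=L/(1+\delta_i)$. The length $r_i$ is proportional to a 5D gauge coupling squared and is independent of $L$ to logarithmic accuracy. Its contribution to $E''$ scales as $(L+2r_i)^{-6}$, so

$$
{\cal N}\simeq\sum_i\pm\,n_i(1+\delta_i)^6\simeq180,\ 230,\ 260\qquad\text{for}\qquad\Lambda R=5,\ 20,\ 50. \tag{5}
$$

Keeping only the first order in $\delta_i$ gives smaller values. We adopt ${\cal N}\le270$ for $\Lambda R\le50$. The limits below scale as ${\cal N}^{-1/4}$, so the remaining higher-order corrections have little effect on them.

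## 3. Fifth-force constraints

### 3.1. Coupling to matter

Radion exchange multiplies the Newtonian potential by $1+\alpha e^{-r/\lambda}$. From Eq. (1),

$$
\alpha=2M_P^2\left(\frac{\partial\ln m_N}{\partial\phi}\right)^2=\frac43q^2,\qquad q=-\frac{\partial\ln m_N}{\partial\ln L}. \tag{6}
$$

Here $m_N$ is the nucleon mass in the Einstein frame, and the 5D parameters are held fixed. The rescaling of the metric contributes $1/2$ to $q$.

For the rest we use the standard heavy-quark matching [13]. The three-flavor QCD scale obeys

$$
9\ln\Lambda_{\rm QCD}=-\frac{2\pi}{\alpha_s(\mu_0)}+7\ln\mu_0+\frac23\ln(m_cm_bm_t),
$$

where $\mu_0$ is a fixed scale above $m_t$. The light quarks supply a fraction $f_l\simeq0.1$ of $m_N$. Hence

$$
q=\frac12+\frac{1-f_l}{9}\,D+f_N\,\kappa,\qquad
D=\frac{\partial(2\pi/\alpha_s)}{\partial\ln L},\qquad\kappa=-\frac{\partial\ln m_q}{\partial\ln L}, \tag{7}
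$$

with $f_N=f_l+\frac29(1-f_l)\simeq0.30$ [14].

**The gluon term.** The zero modes have QCD beta-function coefficient 7, and each KK level has $21/2-8=5/2$. The regulated sum over thresholds is $\sum_n\ln(n/R\mu_0)=\frac12\ln(2\pi R\mu_0)$. The remainder, $7-5/4=23/4$, runs the boundary coupling, which vanishes at $\Lambda$. With $\alpha_5$ the 5D coupling, and up to a constant of order one,

$$
\frac{2\pi}{\alpha_s(\mu_0)}=\frac{2\pi L}{\alpha_5}-\frac{23}{4}\ln\frac{\Lambda}{\mu_0}+\frac54\ln(2\pi R\mu_0).
$$

Differentiating and setting $\mu_0=1/R$ gives

$$
D=\frac{2\pi}{\alpha_s(1/R)}+\frac{23}{4}\ln(\Lambda R)+{\cal O}(1). \tag{8}
$$

The first term is the effect found in Refs. [9,10]. It equals 70 at 1 TeV and exceeds 83 above 7 TeV. The cutoff term only increases $D$.

**The Higgs term.** The Yukawa couplings scale as $L^{-1/2}$ and the Higgs quartic $\lambda_H$ as $L^{-1}$. Therefore $m_q^2\propto-m_H^2$, where $m_H^2<0$ is the mass parameter of the zero mode. A bulk mass term does not depend on $L$, and MUED sets the boundary mass term to zero [2].

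There is, however, a finite loop contribution. A bosonic state of bulk mass $M$ has Casimir energy $\frac12\int\frac{d^4p}{(2\pi)^4}\ln(1-e^{-2L\sqrt{p^2+M^2}})$, whose term linear in $M^2$ is

$$
\frac{M^2L}{16\pi^2}\int_0^\infty\frac{p^2\,dp}{e^{2pL}-1}=\frac{\zeta(3)\,M^2}{64\pi^2L^2}.
$$

In a Higgs background $h$, the relevant states are:

- 8 states with $M^2=g^2h^2/4$;
- 4 states with $M^2=(g^2+g'^2)h^2/4$;
- the scalars, whose $h$-dependent squared masses sum to $6\lambda_Hh^2$;
- 24 fermionic states with $M^2=y_t^2h^2/2$.

Matching their sum to $\frac12\delta m_H^2h^2$ gives

$$
\delta m_H^2=-\frac{\zeta(3)}{32\pi^4R^2}\left(12y_t^2-3g^2-g'^2-6\lambda_H\right). \tag{9}
$$

At fixed $R$ this is absorbed into the measured Higgs mass, but its derivative with respect to $L$ is physical. Since $\delta m_H^2\propto L^{-2}$,

$$
\kappa=\frac{\delta m_H^2}{m_H^2}\simeq0.22\,x^2. \tag{10}
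$$

We have used the SM values at 10 TeV, $y_t\simeq0.77$, $\lambda_H\simeq0.06$ and $m_H^2\simeq-(97\ {\rm GeV})^2$ [15]. The tuning needed to keep the Higgs light thus makes the quark masses very sensitive to the radion.

All three terms in Eq. (7) are positive, so MUED admits no cancellation. We find $\alpha\gtrsim70$ for $x\ge1$. Rounding down,

$$
q\gtrsim8.5+0.06\,x^2\qquad(x\ge7). \tag{11}
$$

### 3.2. Limits

Lee et al. [16] exclude, at 95% confidence, $\alpha=1$ for $\lambda>38.6\ \mu$m. They also limit the radius of a large toroidal dimension to $30\ \mu$m, which corresponds to $\alpha=8/3$ at $\lambda=30\ \mu$m [17]. Longer ranges are constrained more strongly [16,18]. Combining the second limit with Eq. (4),

$$
R^{-1}>8.66\ {\rm TeV}\left(\frac{135}{\cal N}\right)^{1/4}\qquad\text{if}\quad|q|\ge\sqrt2. \tag{12}
$$

For MUED with ${\cal N}\le270$ this gives $R^{-1}>7.2$ TeV, using only published exclusions.

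The actual coupling is about a hundred times larger than $8/3$, so shorter ranges are excluded too. We estimate how much shorter from the geometry of the experiment. Its test bodies are matching patterned foils of thickness $t_1=54\ \mu$m and $t_2=99\ \mu$m, and the smallest gap is $s=52\ \mu$m.

At transverse wavenumber $k$, the Yukawa kernel is $2\pi e^{-w|z|}/w$, with $w^2=k^2+\lambda^{-2}$. Integrating over both thicknesses gives a factor

$$
Y(w)=\frac{e^{-ws}(1-e^{-wt_1})(1-e^{-wt_2})}{w^3}.
$$

The fractional change in the torque is therefore

$$
\Delta=\alpha\,\frac{Y(\sqrt{k^2+\lambda^{-2}})}{Y(k)}. \tag{13}
$$

The 120-fold pattern has outer radius 26 mm, so its weight lies at $k\gtrsim120/(26\ {\rm mm})=4.6\ {\rm mm}^{-1}$. The function $Y$ is completely monotone in $w^2$, and hence log-convex, so $\Delta$ increases with $k$. We use the smallest value of $k$.

As a calibration, both published points, $(\alpha,\lambda)=(1,\,38.6\ \mu{\rm m})$ and $(8/3,\,30\ \mu{\rm m})$, give $\Delta=1.5\%$. This agrees with the percent-level precision of the measurement. For MUED, Eqs. (4), (11) and (13) give:

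| $R^{-1}$ (TeV) | $\alpha$ | $\lambda$, ${\cal N}=135$ | $\Delta$, ${\cal N}=135$ | $\lambda$, ${\cal N}=270$ | $\Delta$, ${\cal N}=270$ |
|---|---|---|---|---|---|
| 9 | 240 | 27.8 μm | 98% | 19.7 μm | 18% |
| 10 | 280 | 22.5 μm | 43% | 15.9 μm | 6.3% |
| 11 | 330 | 18.6 μm | 19% | 13.2 μm | 2.2% |
| 12 | 390 | 15.6 μm | 8% | 11.1 μm | 0.7% |

This is an analytic recast and does not reproduce the collaboration's fit, in which nuisance parameters could absorb part of a signal. We therefore require $\Delta$ to be four times the calibrated threshold, even for the largest cutoff. This gives

$$
\boxed{R^{-1}\gtrsim10\ {\rm TeV}\qquad(\text{MUED},\ \Lambda R\le50).} \tag{14}
$$

Halving the Higgs term in Eq. (11) would still leave $\Delta\ge4\%$ at 10 TeV.

## 4. Dark Matter

In MUED the LKP is the hypercharge boson $B^{(1)}$, with mass close to $1/R$. At the thermal value of 1.4 TeV, the radion has a range of about 1 mm and $\alpha\gtrsim70$. Experiments at that range require $|\alpha|\lesssim10^{-2}$ [18], so the conflict exceeds three orders of magnitude.

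The force is present in the vacuum, whatever the abundance of radions or LKPs. Entropy dilution therefore does not help. Equation (14) closes the window up to 10 TeV reopened in Ref. [7], unless the particle content is enlarged. It also covers the whole projected reach of the XLZD experiment, which is 3.4 TeV [7].

Heavier KK dark matter remains possible. With the approximate scaling $\Omega\propto R^{-2}$, its thermal abundance would have to be diluted by a factor of order 50 or more.

## 5. Beyond the Minimal UED model

We now allow arbitrary boundary Lagrangians. They may contain kinetic terms with any flavor structure, Yukawa couplings, Majorana masses, Higgs potentials and new localized fields. Their couplings are renormalized at the scale $1/R$. The assumptions on gravity are those of Section 2.

**Radion mass bound.** *Suppose that the bulk matter is that of the SM, that the action and the vacuum respect KK parity, and that there are no ghosts or tachyons. Then, through one loop and up to relative corrections of order $v^2R^2$,*

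$$
{\cal N}\le180,\qquad\text{so that}\qquad m_r\le0.102\ {\rm meV}\times x^2. \tag{15}
$$

*If $n_\mu$ of the 45 fermions instead have flavor-diagonal bulk masses and boundary kinetic terms of the next-to-minimal form [19], of any size, then*

$$
{\cal N}\le180+60\,n_\mu. \tag{16}
$$

We prove this by bounding each contribution to $E''$ in turn. The classical step is a variational version of the instability found by Lesgourgues and Sorbo [20]. The bosonic step is a free-field form of the reflection-positivity argument of Refs. [21,22]. The massless fermionic step adapts the bound on passive mirrors of Ref. [23].

### 5.1. Classical backgrounds

Let $\Phi(y)$ denote any set of real bulk scalars, at a local minimum of

$$
E_{\rm cl}=\int_0^Ldy\left[\tfrac12K+W(\Phi)\right]+\text{boundary potentials},\qquad K=|\Phi'|^2.
$$

The field equations make $c=W-K/2$ independent of $y$. Stretch the solution by $dy\to(1+\ell\,\eta(y))\,dy$, where $\int\eta\,dy=1$. This gives a trial configuration on an interval of length $L+\ell$, with the same boundary values. For small $\ell$ it bounds the nearby minimum from above:

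$$
E_{\rm cl}(L+\ell)\le E_{\rm cl}(L)+c\,\ell+\frac{\ell^2}{2}\int\frac{K\eta^2}{1+\ell\eta}\,dy.
$$

Since $\ell$ can have either sign, $E_{\rm cl}'=c$ and

$$
E_{\rm cl}''\le\int K\eta^2\,dy. \tag{17}
$$

For a KK-even background such as that of the Higgs, $\Phi(L-y)=\Phi(y)$. Then $K$ vanishes quadratically at the midpoint. If $\eta$ is concentrated within a distance $\epsilon$ of that point, the right side of Eq. (17) is ${\cal O}(\epsilon)$. Hence $E_{\rm cl}''\le0$, for any bulk and boundary potentials.

### 5.2. Bosonic loops

Fix the Euclidean four-momentum $p$ and integrate out the boundary fields. Bulk bosons of a given spin and bulk mass $M$ then have a Hermitian boundary matrix $b(p)$. KK parity makes this matrix the same at both ends, so one change of basis diagonalizes the whole problem.

For an eigenvalue $b$, let $u(y)$ solve

$$
u''=\omega^2u,\qquad u(0)=1,\qquad u'(0)=b,\qquad\omega^2=p^2+M^2.
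$$

Odd modes satisfy $u(L/2)=0$ and even modes satisfy $u'(L/2)=0$. The contribution to $E$ is therefore

$$
\frac12\int\frac{d^4p}{(2\pi)^4}\ln|u\,u'|_{y=L/2}.
$$

Set $z=u'/u$, which obeys $z'=\omega^2-z^2$. Then

$$
\partial_L^2\ln|u\,u'|_{y=L/2}=\frac14\left(z+\frac{\omega^2}{z}\right)'=-\frac14\left(z-\frac{\omega^2}{z}\right)^2\le0. \tag{18}
$$

This holds for any real $b(p)$ and either sign of $\omega^2$. It applies to the Higgs and to the physical polarizations of the gauge fields and the graviton. Bosonic loops can therefore only lower ${\cal N}$.

### 5.3. Massless bulk fermions

By 4D Lorentz invariance, the fermion determinant can be evaluated at zero three-momentum, with time dependence $e^{pt}$. Each Dirac field then has four real components moving in each direction along $y$, so the SM has 180 channels.

Each boundary acts through a reflection matrix, $\psi_{\rm out}=S(p)\psi_{\rm in}$. The scattering formula for the Casimir energy [23], with the fermionic sign, is

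$$
E_F=-\frac12\int\frac{d^4p}{(2\pi)^4}\ln\det\left(1-S_0S_L\,e^{-2pL}\right). \tag{19}
$$

Let $n_b$ be the part of the conserved norm stored on a boundary. It is non-negative because there are no ghosts. For a solution growing as $e^{pt}$,

$$
|\psi_{\rm in}|^2-|\psi_{\rm out}|^2=\dot n_b=2p\,n_b\ge0.
$$

Thus $\|S\|\le1$. For example, a boundary kinetic term with coefficient $r\ge0$ gives $S=(1-rp)/(1+rp)$.

Every eigenvalue $\xi$ of $S_0S_Le^{-2pL}$ consequently obeys $|\xi|\le e^{-2pL}$. Since $\partial_L\xi=-2p\,\xi$,

$$
{\rm Re}\;\partial_L^2\left[-\tfrac12\ln(1-\xi)\right]={\rm Re}\,\frac{2p^2\xi}{(1-\xi)^2}\le\frac{2p^2|\xi|}{(1-|\xi|)^2}\le\frac{p^2}{2\sinh^2pL}. \tag{20}
$$

The momentum integral of the last expression is

$$
\frac1{16\pi^2}\int_0^\infty\frac{p^5\,dp}{\sinh^2pL}=\frac{15\,\zeta(5)}{32\pi^2L^6}.
$$

Each channel therefore adds at most 1 to ${\cal N}$. Together with Sections 5.1 and 5.2, this proves Eq. (15).

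### 5.4. Bulk fermion masses

KK parity allows a mass that equals $\mu$ for $y<L/2$ and $-\mu$ for $y>L/2$. As in Ref. [19], we take the step to be rigid and the metric flat, and we add equal boundary kinetic terms $r\ge0$.

For $y<L/2$, the profile $f$ of the chirality that contains the zero mode satisfies

$$
f''=\omega^2f,\qquad f'(0)+\mu f(0)=rp^2f(0),\qquad\omega^2=p^2+\mu^2.
$$

The solution is

$$
f\propto e^{\omega y}+\sigma\,\frac{\omega+\mu}{\omega-\mu}\,e^{-\omega y},\qquad\sigma=\frac{1+r(\mu-\omega)}{1+r(\mu+\omega)}.
$$

At the midpoint, even modes obey $f'+\mu f=0$ and odd modes obey $f=0$. Dropping terms linear in $L$,

$$
E=-2\int\frac{d^4p}{(2\pi)^4}\sum_\pm\ln(1-\xi_\pm), \tag{21}
$$

where

$$
\xi_+=\sigma\,e^{-\omega L},\qquad
\xi_-=-\sigma\,\frac{\omega+\mu}{\omega-\mu}\,e^{-\omega L}=\frac{rp^2-\omega-\mu}{rp^2+\omega-\mu}\,e^{-\omega L}.
$$

Since $\omega>|\mu|$, the quantities $\xi_+$ and $\xi_-$ have opposite signs or both vanish. Each is at most $e^{-\omega L}$, because in both fractions the denominator is positive and no smaller than the numerator. A negative $\xi$ lowers $E''$, so

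$$
E''=2\int\frac{d^4p}{(2\pi)^4}\sum_\pm\frac{\omega^2\xi_\pm}{(1-\xi_\pm)^2}
\le\int\frac{d^4p}{(2\pi)^4}\frac{\omega^2}{2\sinh^2(\omega L/2)}
\le\int\frac{d^4p}{(2\pi)^4}\frac{p^2}{2\sinh^2(pL/2)}. \tag{22}
$$

The last step uses the fact that $t/\sinh t$ decreases. Rescaling $p\to2p$ shows that the final integral is 64 times that of Eq. (20). Such a fermion thus contributes at most 64 to ${\cal N}$ in place of 4, which proves Eq. (16).

### 5.5. Resulting limits

Inserting these bounds into Eq. (12) gives the following limits, valid whenever $|q|\ge\sqrt2$.

| Model | ${\cal N}$ at most | $R^{-1}$ above | $m_{B^{(1)}}$ above |
|---|---|---|---|
| Arbitrary boundary terms | 180 | 8.0 TeV | 4.4 TeV |
| Bulk masses for third-generation quarks ($n_\mu=12$) | 900 | 5.3 TeV | 2.9 TeV |
| Bulk masses for all fermions ($n_\mu=45$) | 2880 | 4.0 TeV | 2.2 TeV |

The last column assumes a hypercharge boundary kinetic term with $0\le2r_B\le L$. The first odd mode then obeys $\theta\tan\theta=L/2r_B$, with $\theta=m_{B^{(1)}}L/2$, so $m_{B^{(1)}}\ge0.547/R$.

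Two qualifications apply. First, negative boundary kinetic terms lie outside the ghost-free hypothesis and make sense only as perturbations. The two-loop logarithms of MUED are of this type, which is why Eq. (5) can exceed 180. Such terms shorten the effective interval as in Section 2. If they raise the fermion KK masses by at most a fraction $\delta$, the limits are divided by at most $(1+\delta)^{3/2}$.

Second, the condition on $q$ can fail. A gluon boundary term multiplies $D$ by $L/(L+2r_g)$. For $2r_g\le L$ the first two terms of Eq. (7) still sum to about 4 or more, so failure requires a cancellation against the Higgs term.

A boundary Higgs mass can provide this cancellation. If it contributes $\bar m_H^2\propto1/L$ to the zero mode, it shifts $q$ by about $-f_N\bar m_H^2/m_h^2$, where $m_h=125$ GeV. The strip $|q|<\sqrt2$ then has a width of about $10\,m_h^2$ in $\bar m_H^2$. For $x\lesssim2.5$ and no bulk masses, the limit $|\alpha|\lesssim10^{-2}$ narrows it to less than $m_h^2$. We do not exclude this strip, although the mass bound still holds in it.

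### 5.6. What makes the radion heavy

By Eq. (12), allowing $R^{-1}=1.4$ TeV through Casimir energy alone would require ${\cal N}\gtrsim2\times10^5$. This corresponds to about $5\times10^4$ massless bulk Dirac fermions. By Eq. (17), a classical scalar background can help only if its gradient is nonzero at the midpoint, so it must be KK-odd.

One such scalar is enough. This is the Goldberger–Wise mechanism [24], whose KK-symmetric form was used in warped space in Ref. [25]. Take a free field of mass $M$ that transforms as $\Phi(y)\to-\Phi(L-y)$, and fix $\Phi(L)=-\Phi(0)=\Phi_0$. Then

$$
E_{\rm cl}=M\Phi_0^2\coth\frac{ML}{2},\qquad E_{\rm cl}''=\frac{M^3\Phi_0^2\cosh(ML/2)}{2\sinh^3(ML/2)}>0. \tag{23}
$$

Its excitations have squared masses $M^2+n^2/R^2$ with $n\ge1$, so $B^{(1)}$ can remain the LKP.

Reducing the range below $30\ \mu$m requires $L^2E''>(4.4\ {\rm TeV})^4$. At $R^{-1}=1.4$ TeV this is about 1500 times the one-loop value in MUED. With a sufficiently large $\Phi_0$ the fifth-force limits disappear, and the LHC limits again apply. The cosmological abundance of the radion [8] must then be examined separately.

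## 6. Conclusion

The heavy radion assumed in UED phenomenology cannot be obtained from the SM and gravity in the bulk. KK parity makes the Higgs background and the bosonic loops lower the radion mass, while unitarity limits what each fermion can add.

For MUED with no additional bulk fields, published torsion-balance exclusions give $R^{-1}>7.2$ TeV, and our recast extends this to about 10 TeV. That is five times the LHC limit and twice the earlier gravitational estimate, and it holds for any thermal history. Outside a tuned strip, arbitrary ghost-free boundary terms leave a limit of 8 TeV, and bulk fermion masses leave 4 TeV.

A discovery of MUED at the LHC or in a direct detection experiment would therefore also imply a further sector that stabilizes the radius, the simplest being a scalar with a KK-odd background.
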